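\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ISF}{ISF}
\DeclareMathOperator{\TF}{TF}
\newcommand{\cISF}{\mathcal{ISF}}
\newcommand{\cNBC}{\mathcal{NBC}}
\newcommand{\cTF}{\mathcal{TF}}
\newcommand{\bx}{\mathbf{x}}

\title{Hooks in increasing and tight spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hallam, Martin, and Sagan proved that the increasing spanning forests of a
graph on $\{1,\dots,n\}$ have a generating function which splits into linear
factors, that they contain no broken circuits, and that they account for the
whole chromatic polynomial exactly when $1,\dots,n$ is a perfect elimination
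ordering. We derive this theorem from one short lemma about certain paths,
which we call hooks, and a direct count of colorings. No outside result is
needed, not even Whitney's broken circuit theorem. The same lemma proves their
theorem on forests avoiding $231$, $312$, and $321$, replacing the induction
and the analysis of permutations in the original argument. We also prove their
extension to labeled multigraphs by eliminating one variable from two linear
forms.
\end{abstract}

\section{Introduction}

The aim of this note is to simplify the proof of the main theorem of Hallam,
Martin, and Sagan~\cite{HMS} on increasing spanning forests, together with the
proofs of its two principal analogues. We begin with the terminology.

Let $G$ be a simple graph with vertex set $[n]=\{1,\dots,n\}$ and edge set $E$.
We identify a spanning subgraph with its set of edges, and we root each tree
of a forest at its smallest vertex. A forest is \emph{increasing} if the
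vertices increase along every path which starts at a root. Write $\cISF(G)$
for the set of increasing spanning forests of $G$, and put
\[
\ISF(G,t,\bx)=\sum_{F\in\cISF(G)}t^{\,n-|F|}\prod_{e\in F}x_e .
\]
Setting every $x_e=1$ gives the polynomial $\ISF(G,t)$. Let $E_k$ be the set
of edges whose larger endpoint is $k$.

Write each edge with its smaller endpoint first, and order the edges
lexicographically. Deleting the first edge of a cycle leaves a
\emph{broken circuit}. The subsets of $E$ containing no broken circuit are the
\emph{NBC sets}, and they form the family $\cNBC(G)$. A subscript $m$ on a
family selects its members with $m$ edges. We denote the chromatic polynomial
by $P(G,t)$. Finally, $1,\dots,n$ is a \emph{perfect elimination ordering}
(PEO) if $i<j<k$ and $ik,jk\in E$ always imply $ij\in E$.

As an example, let $C$ be the $4$-cycle with edges $12,13,24,34$. Then
\[
\ISF(C,t)=t(t+1)^2(t+2)=t^4+4t^3+5t^2+2t,
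\qquad
P(C,-t)=t^4+4t^3+6t^2+3t .
\]
The coefficients of $t^2$ differ because $\{24,34\}$ is an NBC set which is
not increasing. The same two edges show that $1,2,3,4$ is not a PEO. The main
theorem says that this is the only kind of obstruction.

\begin{thm}[{\cite[Theorems 1.2, 1.4, 2.2, 2.4]{HMS}}]\label{main}
For every graph $G$ on $[n]$ we have
\begin{equation}\label{factor}
\ISF(G,t,\bx)=\prod_{k=1}^n\Bigl(t+\sum_{e\in E_k}x_e\Bigr)
\end{equation}
and $\cISF(G)\subseteq\cNBC(G)$. Moreover, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\cISF(G)=\cNBC(G)$.
\item $\cISF_2(G)=\cNBC_2(G)$.
\item The ordering $1,\dots,n$ is a PEO.
\item $\ISF(G,t)=(-1)^nP(G,-t)$.
\end{enumerate}
\end{thm}

The unweighted factorization and the equivalence of (c) and (d) were first
obtained by Hallam and Sagan~\cite{HS}, using quotients of posets. See
\cite{Sag} for a survey. The simplest proof we know in the literature is the
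one in~\cite{HMS}. It characterizes increasing forests by forbidden pairs of
edges, shows by a separate argument that they are NBC sets, and then reaches
(d) through Whitney's theorem.

Section~\ref{hooks} contains our proof. We describe increasing forests and NBC
sets by forbidding paths of a single shape, so that the inclusion needs no
argument of its own. We then settle (d) by counting colorings, which makes
Whitney's theorem unnecessary. Two of the ingredients are familiar. The case
$s=1$ of Lemma~\ref{hook} amounts to the known fact that the increasing
forests are the NBC sets of a complete graph (see, e.g.,~\cite{Kal}); we prove
it from scratch. Coloring one vertex at a time is the standard way to get
(c)$\Rightarrow$(d), and the lower bound it gives for arbitrary graphs is
folklore; we use the case of equality to get the converse.

Section~\ref{multi} treats labeled multigraphs. The proof in~\cite{HMS} rests
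on the factorization criterion of~\cite[Theorem~18 and Lemma~19]{HS}. We use
linear algebra instead. The idea here is that of Bj\"orner and Ziegler's
description of supersolvable matroids by two-element broken
circuits~\cite[Theorem~2.8]{BZ}, and related elimination conditions appear in
work of Zaslavsky~\cite{Zas}. Neither result is assumed.

In Section~\ref{tight} we turn to tight forests, where the saving is largest.
The proof in~\cite{HMS} requires a lemma on rerooting subtrees, the structure
of the permutations avoiding $231$, $312$, and $321$ from~\cite{DDJSS}, and an
induction which splits into six cases. We need none of these, because
Lemma~\ref{hook} with $s=2$ describes tight forests by forbidden paths. As far
as we know, this description is new. Throughout, numbered references
to~\cite{HMS} are to the arXiv version.

\section{Hooks and increasing forests}\label{hooks}

In this section we prove Theorem~\ref{main}.

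\begin{defn}
A \emph{hook} is a path $u_0,u_1,\dots,u_\ell$ with $\ell\ge2$ such that $u_0$
is its smallest vertex and $u_\ell<u_1$. A hook in $G$ is \emph{closed} if
$u_0u_\ell\in E$.
\end{defn}

Any cycle can be written as $u_0,u_1,\dots,u_\ell,u_0$ with $u_0$ smallest and
$u_\ell<u_1$, and its first edge is then $u_0u_\ell$. Thus
\begin{equation}\label{closed}
\text{the broken circuits of $G$ are exactly its closed hooks.}
\end{equation}
For instance, the cycle $C$ above has two hooks, namely $2,4,3$ and $1,3,4,2$.
Only the second is closed.

Call a forest \emph{$s$-increasing} if every path $w_0,w_1,\dots$ starting at
a root has $w_i<w_j$ whenever $j\ge i+s$. So $1$-increasing means increasing.
The case $s=2$ will not be used until Section~\ref{tight}.

\begin{lem}\label{hook}
Let $s\in\{1,2\}$, and let $F$ be a simple graph, triangle-free if $s=2$. Then
$F$ is an $s$-increasing forest if and only if it contains no hook with more
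than $s$ edges.
\end{lem}

\begin{proof}
($\Rightarrow$) Suppose $u_0,\dots,u_\ell$ is a hook with $\ell>s$. The root
of its tree lies on one side of the edge $u_1u_2$. So some path from the root
ends either with $u_1,\dots,u_\ell$ or with $u_2,u_1,u_0$. Both are
impossible, since $u_1>u_\ell$ and $u_2>u_0$.

($\Leftarrow$) A cycle in $F$ would contain a hook with more than $s$ edges,
so $F$ is a forest. Suppose a path from a root has $w_i>w_j$ with $j\ge i+s$,
and take $i$ as small as possible. Then $i\ge1$, as $w_0$ is the root. By
minimality and $s\le2$, the vertex $w_{i-1}$ is smaller than each of
$w_{i+1},\dots,w_j$. Since also $w_j<w_i$, the path $w_{i-1},\dots,w_j$ is a
hook with more than $s$ edges.
\end{proof}

Adapting a term from~\cite{HMS}, we call a hook with two edges a \emph{cage}.
It is the same thing as a pair of edges from one $E_k$, and the PEO condition
says that every cage is closed. The largest vertex of a hook is not an
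endpoint, so every hook contains a cage. Lemma~\ref{hook} therefore gives
\begin{equation}\label{chain}
F\in\cISF(G)\iff F\text{ contains no hook}\iff F\text{ contains no cage}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Expanding the product in~\eqref{factor} lists the edge sets with no cage,
which proves the factorization. The inclusion is immediate from~\eqref{closed}
and~\eqref{chain}. If every cage is closed, then NBC sets contain no cage and
(a) holds. A cage which is not closed lies in $\cNBC_2(G)$ but not in
$\cISF_2(G)$. So (c)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c).

For (c)$\Leftrightarrow$(d), color $1,\dots,n$ in turn with $t\ge n$ colors.
Every proper coloring of $1,\dots,k-1$ leaves at least $t-|E_k|>0$ colors for
$k$, with equality just when the smaller neighbors of $k$ have distinct
colors. Hence
\begin{equation}\label{greedy}
P(G,t)\ \ge\ \prod_{k=1}^n(t-|E_k|)=(-1)^n\ISF(G,-t).
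\end{equation}
For a PEO those neighbors are pairwise adjacent, so equality holds for all
$t\ge n$ and (d) follows. If instead a cage $i,k,j$ is not closed, give $i$
and $j$ one color and the other vertices below $k$ distinct further colors.
This leaves an extra color for $k$, so~\eqref{greedy} is strict.
\end{proof}

The proof shows a little more than was stated: equality in~\eqref{greedy} at a
single integer $t\ge n$ already forces a PEO.

The version for pure simplicial complexes follows by the reduction
in~\cite[Section~3]{HMS}, which we leave unchanged. Write each facet as
$\sigma\cup\{i,j\}$, where $i,j$ are its two largest vertices, and regard it
as the edge $ij$ of a graph $G_\sigma$. A set of facets is cage-free when it
produces no cage in any $G_\sigma$, and the labeling is a PEO of the complex
when it is one for every $G_\sigma$. One then multiplies~\eqref{factor}
and~\eqref{greedy} over all $\sigma$.

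\section{Labeled multigraphs}\label{multi}

In this section $G$ is a \emph{labeled multigraph} on $\{0,1,\dots,n\}$. Its
edges have the form $0k$ with $k\in[n]$, or $ij^\gamma$ with $1\le i<j\le n$
and $\gamma$ a nonzero complex number, and no edge is repeated. Two parallel
edges count as a cycle. Define $E_k$ as before and put
$\ISF(G,t)=\sum_m|\cISF_m(G)|\,t^{n-m}$. Applying~\eqref{chain} to the edge
sets without parallel edges, we see that the increasing spanning forests are
again the sets with at most one edge from each $E_k$.

\begin{defn}[\cite{HMS}]
We say that $G$ is \emph{perfectly labeled} if the following hold for all
nonzero vertices.
\begin{enumerate}[label=(\arabic*),itemsep=0pt]
\item If $ik^\alpha,jk^\beta\in E$ with $i<j<k$, then $ij^{\alpha/\beta}\in E$.
\item If $jk^\alpha,jk^\beta\in E$ with $j<k$ and $\alpha\ne\beta$, then $0j\in E$.
\item If $jk^\alpha,0k\in E$ with $j<k$, then $0j\in E$.
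\end{enumerate}
\end{defn}

Attach the linear form $x_k$ to the edge $0k$, and the form $x_i-\gamma x_j$
to the edge $ij^\gamma$. We identify each edge with its form, taken up to a
nonzero scalar. Distinct edges are not proportional, and $E_k$ consists of the
edges whose last variable is $x_k$. Let $L$ be the intersection lattice of the
corresponding hyperplanes in $\mathbb C^n$, with rank $\rho$ and
characteristic polynomial $\chi(L,t)$.

A \emph{circuit} now means a minimal linearly dependent set of edges; it has
at least three elements. Take any order on the edges which lists
$E_1,E_2,\dots,E_n$ in succession, and define broken circuits and $\cNBC(G)$
using these circuits and this order. We will need one classical result.

\begin{thm}[Rota~\cite{Rota}]\label{rota}
For any order on the edges,
$\chi(L,t)=\sum_m(-1)^m|\cNBC_m(G)|\,t^{\rho-m}$.
\end{thm}

The next theorem contains \cite[Theorem~4.3 and Corollary~4.5]{HMS}.

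\begin{thm}
For every labeled multigraph $G$ we have $\cISF(G)\subseteq\cNBC(G)$.
Moreover, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\cISF(G)=\cNBC(G)$.
\item $\cISF_2(G)=\cNBC_2(G)$.
\item $G$ is perfectly labeled.
\item $\ISF(G,t)=(-1)^\rho\,t^{n-\rho}\chi(L,-t)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_k$ be the last variable occurring in a circuit. It has to cancel, so
the circuit has at least two edges in $E_k$. Two of these remain when the
first edge is deleted, because either that edge is outside $E_k$ or the whole
circuit is inside $E_k$. So no broken circuit lies in an increasing forest.
This proves the inclusion, and Theorem~\ref{rota} then gives
(a)$\Leftrightarrow$(d). Clearly (a)$\Rightarrow$(b).

Distinct edges $e,f\in E_k$ span a plane $W$. Up to a scalar, $W$ contains
just one nonzero form $g$ not involving $x_k$. In cases (1), (2), (3) of the
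definition, $g$ is $x_i-(\alpha/\beta)x_j$, $x_j$, $x_j$, respectively. So (c)
says that $g$ is always an edge.

(c)$\Rightarrow$(a): The set $\{g,e,f\}$ is a circuit with first edge $g$.
Thus any two edges of one $E_k$ form a broken circuit, and every NBC set is
increasing.

(b)$\Rightarrow$(c): The first two edges lying in $W$ form an NBC set, since
an edge completing them to a circuit lies in $W$ and so comes later. By (b),
one of the two is outside $E_k$, and that one must be $g$.
\end{proof}

\section{Tight forests}\label{tight}

We return to simple graphs on $[n]$. A forest is \emph{tight} if no path
starting at a root has a subsequence in the same relative order as $231$,
$312$, or $321$. Let $\cTF(G)$ be the set of tight spanning forests of $G$,
and put $\TF(G,t)=\sum_m|\cTF_m(G)|\,t^{n-m}$.

The three forbidden patterns are exactly the permutations of length three
whose first entry exceeds the last. Therefore \emph{tight means
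$2$-increasing}. Call a hook \emph{long} if it has at least three edges. For
triangle-free $G$, Lemma~\ref{hook} says that
\begin{equation}\label{long}
F\in\cTF(G)\iff F\text{ contains no long hook}.
\end{equation}

\begin{defn}[\cite{HMS}]
A \emph{candidate path} is a path $a,c,b,v_1,\dots,v_m=d$ with $m\ge1$ in
which $a<b<c$, $d<c$, and $v_i>c$ for $1\le i<m$. The labeling of $G$ is a
\emph{quasi-perfect ordering} (QPO) if every candidate path in $G$ satisfies
\begin{equation}\label{qpo}
ad\in E,\qquad\text{or}\qquad d<b\ \text{ and }\ cd\in E .
\end{equation}
\end{defn}

In the cycle $C$, the only candidate path is $2,4,3,1$. It is the long hook
$1,3,4,2$ read backwards, and it satisfies~\eqref{qpo}. In general, candidate
paths play the same part among long hooks that cages play among all hooks.

\begin{lem}\label{cand}
Every candidate path, read in one of its two directions, is a long hook. Every
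long hook contains a candidate path.
\end{lem}

\begin{proof}
The smallest vertex of a candidate path is $a$ or $d$. If it is $a$, the path
is a hook because $d<c$. If it is $d$, the reversed path is a hook because the
neighbor of $d$ is at least $b$, and $b>a$.

For the second statement, we may take a long hook $u_0,\dots,u_\ell$
containing no shorter long hook. Then $u_i>u_1$ for $3\le i<\ell$, since
otherwise we could stop at $u_i$. If $u_2<u_1$, the hook is itself a candidate
path. If $u_2>u_1$, then $u_\ell,\dots,u_1$ is a shorter hook. This forces
$\ell=3$, and $u_3,u_2,u_1,u_0$ is a candidate path.
\end{proof}

We will use the graphic case of Theorem~\ref{rota}, due to
Whitney~\cite{Whi}: for any order on the edges,
$P(G,t)=\sum_m(-1)^m|\cNBC_m(G)|\,t^{n-m}$.

\begin{thm}[{\cite[Proposition 5.3 and Theorem 5.11]{HMS}}]
If $G$ is a triangle-free graph on $[n]$, then $\cTF(G)\subseteq\cNBC(G)$.
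Moreover, the following are equivalent.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item The labeling is a QPO.
\item $\cTF(G)=\cNBC(G)$.
\item $\TF(G,t)=(-1)^nP(G,-t)$.
\end{enumerate}
\end{thm}

\begin{proof}
As $G$ has no triangles, every broken circuit is a long hook. So~\eqref{long}
gives the inclusion, and Whitney's formula then gives (b)$\Leftrightarrow$(c).
By~\eqref{long} and Lemma~\ref{cand}, the tight forests are the edge sets
containing no candidate path. Hence (b) says that every candidate path
contains a closed hook.

(a)$\Rightarrow$(b): If $ad\in E$, the candidate path is itself a closed hook.
Otherwise $d<b$ and $cd\in E$. Then $m\ge2$, as $c,b,d$ is not a triangle, and
$d,v_{m-1},\dots,v_1,b,c$ is a closed hook.

(b)$\Rightarrow$(a): Condition~\eqref{qpo} involves only $a,b,c,d$, so it is
enough to check it for a shortest candidate path $Q$ with these four vertices
prescribed. Then the subpath $b,v_1,\dots,v_m$ has no chord in $G$. So a
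closed hook in $Q$ has $a$ or $c$ as one end and, being long, has some $v_i$
as the other.

Suppose the ends are $a$ and $v_i$. If the hook starts at $a$, then $v_i<c$,
and if it starts at $v_i$, then $v_i<a<c$. Either way $v_i=d$, so $ad\in E$.
Now suppose the ends are $c$ and $v_i$. The hook contains $b<c$, so it starts
at $v_i$ and $v_i<b$. Thus $v_i=d$, $d<b$, and $cd\in E$.
\end{proof}

We close with a question. Lemma~\ref{hook} fails for $s=3$: the tree formed by
the paths $1,3,6,2$ and $1,3,4,5$ is $3$-increasing, yet it contains the hook
$2,6,3,4,5$. Still, if every cycle of $G$ has more than $s+1$ edges,
then~\eqref{closed} shows that the edge sets with no hook of more than $s$
edges are NBC sets.

\begin{question}
For $s\ge3$, which graphs of girth greater than $s+1$ have a labeling for
which every NBC set is of this kind?
\end{question}

\end{document}
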